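# Heterogeneous Dynamic Logic without a Joint Oracle: Completeness Modulo Tame Program Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heterogeneous Dynamic Logic (HDL) merges two program logics into one. Teuber, Ulbrich, Platzer and Beckert proved its calculus complete relative to an oracle for the *joint* first-order theory. They assume that both components are first-order expressive, that both encode sequences, and that the two can compare their integers. We remove the joint oracle and these three assumptions. The same calculus is complete relative to the two component logics alone if both can count and iterate and one of them is *tame*, meaning that the sets of natural numbers defined by any one of its formulas have bounded arithmetical complexity. Tameness is also necessary: every other theory has a partner for which no effective calculus is complete, even with the joint oracle. For arbitrary heterogeneous atoms, we prove a completeness theorem that contains the original one. We apply the results to a discrete controller that steers a hybrid system.

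## 1 Introduction

Since Cook [4] and Harel [6], a program calculus has counted as adequate if it reduces every true statement about programs to true statements about data. A calculus for multi-language systems should do more. It should reduce every true statement about the system to true statements about the *individual* languages, because these are the statements for which provers exist.

**Heterogeneous Dynamic Logic.** Teuber et al. [1] model a program logic as a *dynamic theory* and combine two such theories into one whose programs mix both languages. Their main theorem gives relative completeness if the components are relatively complete, FOL expressive and Gödel expressive, have finite support, and *communicate* through a first-order formula equating their integers. The proof passes mixed formulas to an oracle for the first-order theory of the combination. Neither component supplies that oracle.

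**Satisfiability Modulo Theories.** The Nelson–Oppen method [8], by contrast, calls only the component solvers. For first-order theories one even knows exactly which ones can be combined with every decidable partner [11]. We ask the corresponding question for HDL: which program logics can be combined completely with every partner, using only facts about the components?

**Contribution.** We answer this question for *iterative* theories, which have counters and finite support and can express their own loops.

- *Completeness* (Theorem 7.1). If one of two iterative theories is tame, the calculus of [1] derives every valid formula from valid component formulas and the definitions of the heterogeneous atoms. FOL expressivity, Gödel expressivity, communication and the joint oracle are not needed.
- *Necessity* (Theorem 7.3). Every theory that is not tame has a partner for which combined validity is not even arithmetical in the component oracles and the joint oracle. The partner satisfies all the assumptions that [1] places on a component.
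- *Arbitrary atoms* (Theorem 7.5). In the setting of [1], communication is automatic as soon as one heterogeneous atom is not a finite union of rectangles. Otherwise, tameness on one side of the joint first-order theory can replace it. This statement includes the main theorem of [1].

**Overview.** Section 2 illustrates the problem and Section 3 discusses earlier work. Section 4 fixes the setting. Section 5 derives rules for counters, which Section 6 uses to decompose heterogeneous formulas. Section 7 contains the main theorems and Section 8 an application. Two longer proofs are in the appendices.

## 2 Motivation: Two Copies of Arithmetic

Take two theories with no heterogeneous atoms, with a counter $x$ in the first and a counter $y$ in the second. No first-order formula says that $x$ and $y$ hold the same number. A heterogeneous loop does:
$$x\approx y\quad\text{iff}\quad\langle(x:=x-1;\ y:=y-1)^*\rangle\,(x=0\land y=0).$$
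One might therefore hope to delete the communication hypothesis outright.

**Challenge.** This hope fails. Let both theories be second-order arithmetic $(\mathbb N,\mathcal P(\mathbb N),+,\cdot,\in)$, which satisfies all the other hypotheses of [1]. For set variables $A$ of the first copy and $B$ of the second, the formula
$$\forall A\,\exists B\,\forall x\,\forall y\,\bigl(x\approx y\to(x\in A\leftrightarrow y\in B)\bigr)$$
is valid. Now replace the second copy by a countable elementary substructure. The valid component formulas stay the same, and hence so do the valid joint first-order formulas. All rules remain sound, but the displayed formula becomes false. So it is not derivable. We have to determine how much a theory may say about its numbers before this happens.

## 3 Related Work

**Relative Completeness.** The closest result is that of [1], whose framework and calculus we use. Bergstra and Tucker [2] showed that adding a separate sort of counters to arithmetic destroys expressiveness. A completeness proof without communication therefore cannot proceed by translation to first-order logic. Ours uses invariants that contain modalities.

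**Theory Combination.** Tinelli and Zarba [14] showed that shiny theories combine with every decidable theory. Przybocki, Toledo and Zohar [11] proved the converse by constructing test theories. Our characterization has the same form, but concerns quantified formulas with programs. Hotpot [7] combines separation logics over shared state, with a focus on soundness and modular specification.

**Composition and Traces.** Section 6 follows the composition method of Feferman and Vaught [5], with a number quantifier in place of their finite disjunction. Wöhrle and Thomas [16] proved a composition theorem, and limits to it, for reachability in synchronized products. Separating components along a common trace is a standard idea in concurrency. Brieger, Mitsch and Platzer [3] use it for the completeness of communicating hybrid programs.

**Model Theory.** Lemma 5.2 is a dynamic-logic form of the internal categoricity of arithmetic, which goes back to Dedekind and Parsons; see Väänänen [15]. Tameness adapts the notion of a stably embedded set [17] that carries no additional structure.

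**Join Theorems.** Shore and Slaman [12], extending Posner and Robinson [10], proved that for $n\ge1$ and $P\not\le_T\emptyset^{(n-1)}$ there is a $G$ with $G^{(n)}\le_T P\oplus G$. Appendix A uses their method, Kumabe–Slaman forcing. For a non-arithmetical $P$, our lemma is essentially the known $\omega$-jump case of their theorem. We also need a layered version that treats infinitely many arithmetical sets at once.

## 4 Dynamic Theories

### 4.1 Syntax and Semantics

A *dynamic theory* $\Delta$ [1, Sec. 4] has variables, atoms and programs. States assign values to variables, and the values of any two states can be mixed variable by variable. An atom denotes a set of states and a program denotes a relation on states. Each reads only a given finite set $\mathrm{FV}$ of variables. Formulas are built with $\neg,\land,\forall v$ and $[p]$, and are *first-order* if they contain no modality. We put $\mathrm{FV}([p]\phi)=\mathrm{FV}(p)\cup\mathrm{FV}(\phi)$ and write $\mathrm{Val}(\Delta)$ for the set of valid formulas.

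The theory has *finite support* if each program writes only a given finite set $\mathrm{BV}(p)$. Let $\mathrm{Var}(p)=\mathrm{FV}(p)\cup\mathrm{BV}(p)$.

The theory has *counters* (is inductively expressive) if it comes with a map from values to $\mathbb N$ and an infinite set of variables, called counters, each of which can take every number. The relations $x>0$, $x=y$ and $x+1=y$ between the numbers of counters must be first-order definable. On counters, $=$ always compares numbers. We assume that a formula chosen to define a relation has no superfluous free variables, since these can be quantified away.

The *combination* of $\Delta^0$ and $\Delta^1$ is the fully heterogeneous theory of [1]. We take the vocabularies and universes of the two *sides* to be disjoint. States are pairs of states, and a component program leaves the other side unchanged. There may be *heterogeneous atoms*, which depend on finitely many variables of both sides. Programs are built with $;$, $\cup$ and ${}^*$ from *letters*. A letter is a component program, a havoc $v:=*$, or a test $?\chi$ of a joint first-order formula.

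### 4.2 Proof Calculus

We use propositional and quantifier reasoning, together with the following sound rules of [1].

- (G) From $\phi$ infer $[\alpha]\phi$.
- (K) $[\alpha](\phi\to\psi)\to([\alpha]\phi\to[\alpha]\psi)$.
- (V) $\phi\to[\alpha]\phi$, if $\mathrm{FV}(\phi)\cap\mathrm{BV}(\alpha)=\emptyset$.
- (B) $\forall v[\alpha]\phi\leftrightarrow[\alpha]\forall v\,\phi$, if $v\notin\mathrm{Var}(\alpha)$.
- The usual equivalences that unfold $:=*$, $?$, $;$, $\cup$ and ${}^*$.
- (I) $[\alpha^*](\phi\to[\alpha]\phi)\to(\phi\to[\alpha^*]\phi)$.
- (C) $[\alpha^*]\forall v(v>0\land\phi\to\langle\alpha\rangle\phi^-)\to\forall v\bigl(\phi\to\langle\alpha^*\rangle\exists v(v=0\land\phi)\bigr)$.
- (HR0), (HR1) Import a theorem of $\Delta^0$ or of $\Delta^1$.

In (C), $v,w\notin\mathrm{Var}(\alpha)$ are distinct counters of one side, $w\notin\mathrm{FV}(\phi)$, and $\phi^-$ is $\forall w(w+1=v\to\forall v(v=w\to\phi))$.

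We write $\vdash$ for derivability when every valid component formula may be imported. A relatively complete component proves these formulas from its own first-order oracle. The *joint oracle* $\Gamma$ is the set of valid first-order formulas of the combination. It is used only where we write $\Gamma\vdash$.

Side conditions are checked with the syntactic sets FV and BV. With semantic side conditions, which [1] also permits, completeness would be trivial. For a valid closed $\psi$, the formula $\psi\lor x=0$ has no semantically free variable, so (V) for $x:=*$ would yield $\psi$.

### 4.3 Assumptions for Completeness

We call a theory *fully expressive* if it meets all the assumptions of [1] on a component. It is then relatively complete, has finite support, and has the following two properties.

- *FOL expressivity.* Each variable has infinitely many twins, which are variables with the same range. Equality $\doteq$ of twins is first-order definable, and so is $\langle p\rangle\,\bar x\doteq\bar y$ for $\bar x\supseteq\mathrm{Var}(p)$ and fresh twins $\bar y$.
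- *Gödel expressivity.* There are counters, and finite sequences of values of any variable can be coded by single values and decoded by a first-order formula.

Two such theories *communicate* if joint first-order formulas define equality between counters of different sides. We use two semantic results of Teuber et al.

**Fact 4.1** ([1, App. C.2]). (i) If a theory is FOL expressive and Gödel expressive with finite support, then every formula of its extension by havoc and regular programs is equivalent to a first-order formula. (ii) If two such theories communicate, the same holds for every formula of their combination.

Our own assumptions are the following.

**Definition 4.2 (Iterative Theory).** A theory $\Delta$ with counters and finite support is *iterative* if $\langle\pi^*\rangle\phi$ is equivalent to a $\Delta$-formula whenever $\phi$ is a $\Delta$-formula and $\pi$ is built with $;$ and $\cup$ from $\Delta$-programs, havocs and tests of arbitrary $\Delta$-formulas.

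The equivalent formula may contain modalities. Thus any theory with counters and finite support becomes iterative once its programs are closed under havoc, arbitrary tests and the regular operators. By Fact 4.1(i), fully expressive theories are iterative. Some such closure is unavoidable: Presburger arithmetic is decidable, but its combination with itself interprets true arithmetic.

Loops define addition and multiplication. Hence an iterative theory defines every arithmetical relation between its counters.

**Definition 4.3 (Tame Theory).** The *section* of a formula $\phi$ along a counter $c$ at a state $\mu$ is the set of numbers that $c$ takes in states that satisfy $\phi$ and agree with $\mu$ outside $c$. A theory with counters is *tame* if for all $\phi$ and $c$ there is a $d$ such that all these sections are $\Sigma^0_d$.

**Example 4.4 (Discrete Theories).** Suppose that a theory has finite support and that its values can be numbered so that the following are arithmetical: the map to $\mathbb N$, the range of each variable, each atom, and the relation between the old and new values of each program's variables. By induction, every formula defines an arithmetical relation, so the theory is tame. Second-order arithmetic is not tame.

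## 5 Elementary Results and Proof Rules

From (G), (K), (V) and (B) we obtain replacement of equivalents, as well as
$$\langle\alpha\rangle(\phi\land\psi)\leftrightarrow\langle\alpha\rangle\phi\land\psi,\qquad\langle\alpha\rangle\exists v\,\phi\leftrightarrow\exists v\langle\alpha\rangle\phi\tag{1}$$
for $\mathrm{FV}(\psi)\cap\mathrm{BV}(\alpha)=\emptyset$ and $v\notin\mathrm{Var}(\alpha)$.

Dynamic theories have no substitution, so we use Tarski's replacement for it [13]. A formula $\theta$ and counters $\bar c$ determine a *predicate*
$$\Theta(\bar x)\equiv\exists\bar c\,(\bar c=\bar x\land\theta),$$
where the counters $\bar x$ differ from $\bar c$ and are not free in $\theta$. The components prove that $=$ is an equivalence and that $\exists x\,(x=x')$. Hence $x=x'\to(\Theta(x)\leftrightarrow\Theta(x'))$ is derivable in each argument, and arguments can be renamed and instantiated as usual. This law is preserved by connectives, by quantifiers, and by modalities whose programs do not mention the arguments. We always choose arguments fresh. An expression such as $\Theta(k+1)$ abbreviates $\exists k'(k+1=k'\land\Theta(k'))$.

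**Lemma 5.1 (Loops and Induction).** Let $\Theta$ be a predicate of a counter $k$ of either side.

(a) If $\vdash\Theta(k+1)\leftrightarrow\langle\beta\rangle\Theta(k)$, then $\vdash\langle\beta^*\rangle\Theta(0)\leftrightarrow\exists k\,\Theta(k)$.

(b) $\vdash\Theta(0)\land\forall k(\Theta(k)\to\Theta(k+1))\to\forall k\,\Theta(k)$.

*Proof.* Suppose $\vdash\Theta(k+1)\to\langle\beta\rangle\Theta(k)$. A positive $v$ equals $k+1$ for some $k$, and (1) carries this equation through $\beta$. With (G) we obtain the premise of (C) for $\phi\equiv\Theta(v)$. Therefore
$$\vdash\Theta(k)\to\langle\beta^*\rangle\Theta(0).\tag{2}$$
This is one direction of (a). For the other, the hypothesis and (1) give $\langle\beta\rangle\exists k\,\Theta(k)\to\exists k\,\Theta(k)$. So $\neg\exists k\,\Theta(k)$ is an invariant of $\beta$ that implies $\neg\Theta(0)$, and (I) applies.

For (b), apply (2) with $\beta\equiv{?\top}$ to the predicate $\neg\Theta(k)\land\forall j(\Theta(j)\to\Theta(j+1))$. Then remove $\langle(?\top)^*\rangle$ by (V). ∎

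We now define $\approx$ within the calculus. Fix counters $u,u'$ of side 0 and $v,v'$ of side 1, and put
$$\begin{aligned}
\mathrm{dec}_u&\equiv u':=*;\ ?(u'+1=u);\ u:=*;\ ?(u=u');\ u':=*,\\
H&\equiv\exists u'\exists v'\,\langle(\mathrm{dec}_u;\mathrm{dec}_v)^*\rangle(u=0\land v=0),\\
x\approx y&\equiv\exists u\exists v\,(u=x\land v=y\land H).
\end{aligned}$$
The predicate $x\approx y$ holds exactly when $x$ and $y$ have the same number. Until the end of Section 6, both components are iterative.

**Lemma 5.2 (Linking).** Derivably, $\approx$ is a bijection between the numbers of the two sides. If $\rho^0$ and $\rho^1$ are the renderings of an arithmetical formula $\rho$ on the two sides, then
$$\vdash\bar x\approx\bar y\to(\rho^0(\bar x)\leftrightarrow\rho^1(\bar y)).$$

*Proof.* Unfolding the loop once and moving quantifiers gives
$$H\leftrightarrow(u=0\land v=0)\lor\exists u'\exists v'(u'+1=u\land v'+1=v\land u'\approx v').$$
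Hence we derive
$$0\approx y\leftrightarrow y=0,\qquad x\approx0\leftrightarrow x=0,\qquad x+1\approx y+1\leftrightarrow x\approx y.$$
By Lemma 5.1(b) on side 0, each $x$ has exactly one partner up to $=$. By induction on side 1, so has each $y$.

Assume $x_1\approx y_1$. Both components prove the recursion equations of addition. Induction on $x_2$ therefore gives $\forall y_2(x_2\approx y_2\to x_1+x_2\approx y_1+y_2)$. The same argument then applies to multiplication. The last claim follows by structural induction on $\rho$. ∎

From now on, *number variables* are fresh counters of side 0. A predicate $Y$ of $\Delta^1$ is applied to number variables by
$$Y(\bar m)\equiv\exists\bar y\,(\bar m\approx\bar y\land Y(\bar y)).$$
A formula is *$i$-local* if it is built from $\Delta^i$-formulas and from $\Delta^i$-predicates and arithmetical relations applied to number variables. The permitted operations are connectives, number quantifiers, and quantifiers and modalities of $\Delta^i$ that do not mention the number variables.

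**Lemma 5.3 (Local Reasoning).** Every $i$-local formula is derivably equivalent to a $\Delta^i$-predicate of its number variables. Every valid $i$-local formula is derivable.

*Proof.* A 0-local formula is a $\Delta^0$-formula, so (HR0) suffices. For a 1-local formula $\lambda(\bar m)$, let $\lambda^1(\bar y)$ be the $\Delta^1$-formula obtained by using fresh counters and arithmetic of side 1 throughout. Structural induction gives
$$\vdash\bar m\approx\bar y\to(\lambda(\bar m)\leftrightarrow\lambda^1(\bar y)).$$
The base cases and number quantifiers use Lemma 5.2, and the modalities use (1). Totality of $\approx$ now gives the first claim. If $\lambda$ is valid, then so is $\lambda^1$ by soundness. We import $\lambda^1$ by (HR1) and conclude $\lambda$. ∎

## 6 Decomposing Heterogeneous Formulas

We show that the two sides need to agree on only one number in order to certify a formula.

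**Definition 6.1 (Split Formula).** A formula $\phi$ *splits* if
$$\vdash\phi\leftrightarrow\exists m\,\bigl(X^0(m)\land X^1(m)\bigr)\tag{3}$$
for a fresh number variable $m$ and $i$-local formulas $X^i(m)$.

Several number variables may be used in place of $m$, since they can be paired.

**Lemma 6.2 (Connectives and Quantifiers).** Component formulas split. Split formulas are closed under $\land$ and $\exists v$. If $\Delta^1$ is tame, they are also closed under $\neg$.

*Proof.* For a component formula, take $\top$ on the other side. For a conjunction, pair the two witnesses. A variable $v$ of side $i$ is not free in $X^{1-i}(m)$, so $\exists v$ moves onto $X^i(m)$.

For negation, start from (3). By tameness and Lemma 5.3, all sets $\{m:X^1(m)\}$ are $\Sigma^0_d$ for a single $d\ge1$. Let $U(e,m)$ be a universal $\Sigma^0_d$ relation and put
$$N(e)\equiv\forall m\,(X^1(m)\leftrightarrow U(e,m)).$$
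The formula $\exists e\,N(e)$ is 1-local and valid, hence derivable. Quantifier reasoning gives
$$\vdash\neg\phi\leftrightarrow\exists e\,\Bigl(\neg\exists m\bigl(X^0(m)\land U(e,m)\bigr)\land N(e)\Bigr),$$
which has the required form. ∎

For programs, the number is a transcript of the run. It records no intermediate states, which is why Gödel expressivity is not needed.

**Lemma 6.3 (Programs).** If $\phi$ and all tests in $\alpha$ split, then $\langle\alpha\rangle\phi$ splits.

*Proof.* Fix (3). For each test $a\equiv{?\chi}$ in $\alpha$, fix a splitting $\chi\leftrightarrow\exists n(T_a^0(n)\land T_a^1(n))$.

An *event* is a pair $(a,n)$ of a letter of $\alpha$ and a number. Its *action on side $i$* is $?T_a^i(n)$ if $a$ is a test. It is $a$ if $a$ is a program or havoc of side $i$, and it is $?\top$ otherwise. A *transcript* is a finite sequence of events, coded by a number.

Let $W^i(w,m)$ say that the side-$i$ actions of $w$ can be executed in order, ending in $X^i(m)$. This predicate is definable in $\Delta^i$. Copy $w$ to a fresh counter. Repeatedly remove its first event, branch on the finitely many letters, and perform the action. At the end, require that the transcript is empty and that $X^i(m)$ holds. By finite support, the auxiliary counters can be chosen so that no letter reads or writes them. Definition 4.2 now provides a formula for $W^i$.

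By Lemma 5.3 we can derive $W^i(\varepsilon,m)\leftrightarrow X^i(m)$ and
$$W^i((a,n)w,m)\leftrightarrow
\begin{cases}
T_a^i(n)\land W^i(w,m)&\text{if $a$ is a test},\\
\langle a\rangle W^i(w,m)&\text{if $a$ is a program or havoc of side $i$},\\
W^i(w,m)&\text{otherwise}.
\end{cases}\tag{4}$$
For an arithmetical set $L$ of transcripts, possibly with number parameters, put
$$\Phi(L)\equiv\exists w\exists m\,\bigl(w\in L\land W^0(w,m)\land W^1(w,m)\bigr).$$
For a subprogram $\beta$ of $\alpha$, let $L_\beta$ be the decidable set of transcripts whose letters match the regular expression $\beta$. We prove by induction on $\beta$ that, for all $L$,
$$\vdash\langle\beta\rangle\Phi(L)\leftrightarrow\Phi(L_\beta L).\tag{5}$$
True identities between these sets of transcripts are derivable by Lemma 5.3.

- For a test, insert its splitting and use (4).
- For another letter, of side $i$, move the modality onto $W^i$ by (1) and use (4).
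- For $;$ and $\cup$, unfold the modality and use $L_{\beta;\gamma}=L_\beta L_\gamma$ and $L_{\beta\cup\gamma}=L_\beta\cup L_\gamma$.
- For $\beta^*$, put $\Theta(k)\equiv\Phi(L_\beta^kL)$. The induction hypothesis gives $\Theta(k+1)\leftrightarrow\langle\beta\rangle\Theta(k)$, and Lemma 5.1(a) gives (5).

Since $\vdash\phi\leftrightarrow\Phi(\{\varepsilon\})$, we obtain $\vdash\langle\alpha\rangle\phi\leftrightarrow\Phi(L_\alpha)$. The right-hand side is split. ∎

## 7 Relative Completeness

### 7.1 Completeness Relative to the Components

Without a joint oracle, the calculus has to be told what the heterogeneous atoms mean. An *interface* $\mathcal D$ contains, for each heterogeneous atom $a$, one valid equivalence $a\leftrightarrow\delta_a$, where $\delta_a$ has no heterogeneous atoms. The formula $\delta_a$ may contain programs, and in particular $\approx$. If there are no heterogeneous atoms, then $\mathcal D=\emptyset$.

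**Theorem 7.1 (Completeness Modulo Tame Theories).** Let $\Delta^0$ and $\Delta^1$ be iterative, let $\Delta^1$ be tame, and let $\mathcal D$ be an interface. Then $\mathcal D\vdash\phi$ for every valid formula $\phi$ of the combination.

*Proof.* First consider formulas without heterogeneous atoms. By Lemma 6.2, the first-order ones split, and these include all tests. Structural induction with Lemmas 6.2 and 6.3 shows that all of them split. In particular each $\delta_a$ splits. So, using $\mathcal D$, each heterogeneous atom splits. Repeating the induction shows that every formula splits.

Let $\phi$ be valid. Passing to its universal closure, we may assume that it has no free variables. In (3), existentially quantify the remaining free variables on both sides, and move each quantifier onto its own $X^i$. We may thus assume that $m$ is the only free variable of $X^0(m)$ and $X^1(m)$.

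By soundness, some $k\in\mathbb N$ satisfies both. The formulas
$$\exists m\,(m=k),\qquad m=k\to X^0(m),\qquad m=k\to X^1(m)$$
are local and valid. By Lemma 5.3 they are derivable, and together they yield $\phi$. ∎

The combination is itself iterative. Indeed, every formula splits, so (5) remains true semantically when arbitrary formulas are allowed as tests. Any finite number of tame iterative theories can therefore be added one after another.

The proof also applies to theories that explicitly share more than numbers. Let $M$ be a structure with a finite relational signature that defines, without parameters, a copy of $(\mathbb N,+,\cdot)$ and a coding of its finite sequences. An example is $(\mathbb R,+,\cdot,\mathbb N)$. A theory *carries* $M$ if its counters denote arbitrary elements of $M$, it defines equality and the relations of $M$ on them, and the number of a counter is an $M$-definable function of its element.

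**Proposition 7.2 (Shared Data).** Let $\Delta^0$ and $\Delta^1$ be iterative and carry $M$. Suppose that the sections of each $\Delta^1$-formula, now subsets of $M$, are among the sections of a single $M$-formula. Suppose also that they are definable in $M$ without parameters when the counter is the only free variable. Let the heterogeneous atoms $x\approx y$ say that $x$ and $y$ denote the same element. Then every valid formula is derivable from the axioms stating that $\approx$ respects equality and is an isomorphism.

*Proof.* In Lemma 5.3 and Section 6, read "element" for "number" and "$M$-definable" for "arithmetical". The axioms give Lemma 5.2 by structural induction. The first hypothesis supplies $U$ in Lemma 6.2. Lemma 5.1(a) still applies in Lemma 6.3, because $\Phi(L_\beta^kL)$ depends only on the number of $k$. In the last step of Theorem 7.1, the second hypothesis lets us replace $X^1(m)$ by an $M$-formula. Then $\phi$ is derivably equivalent to a valid 0-local formula. ∎

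### 7.2 Necessity of Tameness

A theory has *effective syntax* if its symbols are numbered so that FV, BV, the set of counters and the three counter formulas are computable.

**Theorem 7.3 (Incompleteness beyond Tameness).** Let $\Delta^1$ have counters and effective syntax, and suppose that it is not tame. Then there is a fully expressive $\Delta^0$ with effective syntax such that validity in their combination, without heterogeneous atoms, is not arithmetical in
$$\mathrm{Val}(\Delta^0)\oplus\mathrm{Val}(\Delta^1)\oplus\Gamma.$$
In particular, no sound calculus that is effective relative to these oracles is complete.

The proof is in Appendix A. Together with Theorem 7.1, it gives an exact characterization.

**Corollary 7.4 (Universally Combinable Theories).** For an iterative theory with effective syntax, and for combinations without heterogeneous atoms, the following are equivalent.

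1. The theory is tame.
2. With every iterative partner, the calculus is complete relative to the components.
3. With every fully expressive partner, the calculus is complete relative to the components and $\Gamma$.

*Proof.* Theorem 7.1 gives (1)⇒(2). Fully expressive theories are iterative, so (2)⇒(3). Theorem 7.3 gives (3)⇒(1). ∎

### 7.3 Arbitrary Heterogeneous Atoms

We return to the setting of [1], where heterogeneous atoms are arbitrary and $\Gamma$ is available. View an atom as a Boolean matrix whose rows and columns are indexed by the states of the two sides. It has *finite rank* if it has finitely many distinct rows, or equivalently if it is a finite union of rectangles.

We say that the joint first-order theory is *tame on side $i$* if Definition 4.3 holds for all joint first-order formulas and all counters of side $i$.

**Theorem 7.5 (Relative Completeness with Arbitrary Atoms).** Let $\Delta^0$ and $\Delta^1$ be fully expressive.

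(a) They communicate if and only if some heterogeneous atom has infinite rank.

(b) If some heterogeneous atom has infinite rank, or if the joint first-order theory is tame on one side, then $\Gamma\vdash\phi$ for every valid $\phi$.

The proof is in Appendix B. By (a), the first alternative in (b) recovers the theorem of [1]. The second covers non-communicating pairs, such as ordinary arithmetic with any fully expressive partner and no heterogeneous atoms.

## 8 Case Study

We revisit the logic used in [1] to verify a Java controller that steers a car.

**Java.** Let $\Delta^1$ be a logic of Java programs whose values are finite objects, namely integers, references and finite heaps. Let its atoms be decidable and include arithmetic on unbounded specification integers. Close its programs under havoc, arbitrary tests and the regular operators. This theory is iterative. The input–output relation of a Java program is recursively enumerable, and the closure operations preserve arithmetical definability. So the theory is tame by Example 4.4.

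**Differential Dynamic Logic.** Let $\Delta^0$ be differential dynamic logic (dL) [9] over the reals, with havoc and arbitrary tests. Give a real $r$ the number $\max(0,\lfloor r\rfloor)$. The three counter relations are definable in dL by loops, so adding them as atoms does not make validity harder. This theory is iterative.

**Heterogeneous Completeness.** The rounding atom of [1] relates a Java integer $\mathtt v$ to a real term $t$. It has the definition
$$\mathrm{round}(\mathtt v,t)\leftrightarrow\exists k\exists l\,\bigl(\mathtt v=k-l\ \land\ k-l-\tfrac12<t\le k-l+\tfrac12\bigr),$$
whose first conjunct is a $\Delta^1$-predicate applied through $\approx$. The integer-to-real atom is defined in the same way, with $t=k-l$.

By Theorem 7.1, every valid formula of this combination follows from these two definitions, valid dL formulas and valid Java formulas. This includes liveness properties and arbitrary alternations of modalities.

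**Limitations.** The Java theory above is an idealization. A logic that quantifies over arbitrary infinite heaps or interpretations of function symbols need not be tame. Corollary 7.4 classifies the theories that combine with every partner. It does not decide completeness for each particular pair of non-tame theories. Our proofs have not been mechanized.

## 9 Conclusion

The HDL calculus can construct a link between the numbers of its components and prove it correct. If one component is tame, every heterogeneous formula decomposes along this link, and the component logics suffice for all proofs. Among iterative theories, the tame ones are exactly those for which this works with every partner.

## A Proof of the Necessity of Tameness

For $g:\mathbb N\to\mathbb N$, let $\mathrm{Th}(g)$ be the first-order theory of $(\mathbb N,0,1,+,\cdot,g)$. Sentences are built with $\neg,\lor,\exists$, and their *size* is the number of these symbols. Let $\mathrm{Th}_n(g)$ consist of the true sentences of size at most $n$.

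**Lemma A.1 (Joining with a Family).** Let $\mathcal F\subseteq\mathcal P(\mathbb N)$ be contained in no class $\Sigma^0_d$, and let $Z\subseteq\mathbb N$. There is a $g$ such that

(i) for every $n$, the set $\mathrm{Th}_n(g)$ is recursively enumerable in $P\oplus g$ for some $P\in\mathcal F$, and

(ii) $Z\le_T\mathrm{Th}(g)$.

*Proof.* We write true sentences about $g$ into $g$ itself, at positions determined by members of $\mathcal F$.

**Restraints.** Computably identify the arguments of $g$, called *positions*, with pairs $(i,\sigma)$ of a *column* $i\in\mathbb N$ and a binary string $\sigma$. The *track* of $P$ in column $i$ is $\{(i,P{\restriction}n):n\in\mathbb N\}$.

A *restraint of width $k$* is a set of positions that has no $k+1$ pairwise incomparable strings in any one column. An *$i$-restraint* is a restraint of some width that lies in the columns $\ge i$. Finite unions of $i$-restraints are $i$-restraints. We need the following observation.

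(∗) If a restraint $R$ meets a track of $P$ infinitely often, then $P\le_T R$.

Indeed, strings that leave $P$ at different places are incomparable. So above some prefix of $P$, all strings of $R$ in that column are prefixes of $P$, and there are arbitrarily long ones.

**Forcing.** A *stem* is a finite sequence of numbers, in which $0$ means blank. Write $t\succeq_R s$ if $t$ extends $s$ and is blank at all new positions that lie in $R$.

Given a set $T_i$ of stems, a *condition of level $i$* is a pair $(s,R)$ with $s\in T_i$ and $R$ an $i$-restraint. A condition $(t,R')$ extends it if $t\succeq_R s$ and $R'\supseteq R$. A condition forces an atomic sentence if its stem suffices to evaluate the sentence as true. It forces a disjunction or an existential sentence if it forces a disjunct or a numerical instance. It forces $\neg\psi$ if no extension forces $\psi$. Forcing is preserved under extension.

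Let $S_i(\psi)$ be the set of stems of conditions that force $\psi$. Since restraints are closed under union,
$$(s,R)\text{ forces }\neg\psi\quad\text{iff}\quad\text{no }t\in S_i(\psi)\text{ satisfies }t\succeq_R s.\tag{6}$$
We claim that for $\psi$ of size $n$, the jump $T_i^{(2n)}$ uniformly computes $S_i(\psi)$ and, for each $s\in S_i(\psi)$, a restraint $R_i(s,\psi)$ such that $(s,R_i(s,\psi))$ forces $\psi$.

For atomic sentences, use the empty restraint. For $\lor$ and $\exists$, use the first disjunct or instance that works, which costs at most one jump. For negation, fix $s\in T_i$ and $k$. The $i$-restraints of width $k$ that satisfy (6) form a $\Pi^0_1$ class in Cantor space relative to $S_i(\psi)$. By compactness, one jump decides whether this class is nonempty and computes its leftmost member. A second jump decides whether some $k$ works, and we take the least one. This proves the claim.

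**Levels.** For each level $i$ we choose a set $\Psi_i$ of sentences and a set $P_i\in\mathcal F$. Let $Q_i$ be the track of $P_i$ in column $i$, and let $\Psi_i^\pm$ consist of the sentences in $\Psi_i$ and their negations.

Nonblank values, called *entries*, code triples $(\psi,\ell,e)$. A stem $s$ *honours* such an entry at a position $q\in Q_j$ if
$$\psi\in\Psi_j^\pm,\qquad\ell\le q,\qquad s{\restriction}\ell\in S_j(\psi),\qquad s\succeq_R s{\restriction}\ell\ \text{ for }R=R_j(s{\restriction}\ell,\psi).$$
We call this $R$ the *commitment* of the entry. Let $T_i$ be the set of stems that honour all their entries on the tracks $Q_j$ with $j<i$. In particular, $T_0$ contains all stems. There are two cases.

- Some member of $\mathcal F$ is not arithmetical. Use only level 0, let $P_0$ be that member, and let $\Psi_0$ contain all sentences.
- All members of $\mathcal F$ are arithmetical. Use all levels, and let $\Psi_i$ contain the sentences of size at most $i$. Inductively, $T_i$ is arithmetical. So a single $\emptyset^{(d)}$ uniformly computes $S_j$ and $R_j$ on $\Psi_j^\pm$ for all $j\le i$. Choose $P_i\in\mathcal F$ with $P_i\not\le_T\emptyset^{(d)}$. Then $T_{i+1}$ is arithmetical as well.

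In both cases, each $R_j(s,\psi)$ with $\psi\in\Psi_j^\pm$ meets each $Q_i$ in a finite set. For $j\le i$ this follows from (∗). For $j>i$, the restraint avoids column $i$.

**Construction.** List all pairs $(i_n,\psi_n)$ of a level and a sentence $\psi_n\in\Psi_{i_n}$. Each set
$$E_n=S_{i_n}(\psi_n)\cup S_{i_n}(\neg\psi_n)$$
is arithmetical. Starting with the empty stem, we build stems $s_0\subsetneq s_1\subsetneq\cdots$ that honour all their entries on all tracks $Q_j$.

At stage $n$, put $i=i_n$. Let $R$ be the union of the tracks $Q_j$ with $j\ge i$ and of the commitments of the entries of $s_n$ on these tracks. Then $(s_n,R)$ is a condition of level $i$. Either an extension of it forces $\psi_n$, or it forces $\neg\psi_n$. So there is a $t\in E_n$ with $t\succeq_R s_n$. Choose a shortest one, and choose $\psi\in\{\psi_n,\neg\psi_n\}$ with $t\in S_i(\psi)$.

The stem $t$ honours its entries on $Q_j$ for $j<i$, because $t\in T_i$. For $j\ge i$, it has no new entries on $Q_j$ and respects the old commitments.

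Choose a position $q\ge|t|$ on $Q_i$ outside $R_i(t,\psi)$ and outside the finitely many commitments of $t$. This is possible because each of these sets meets $Q_i$ finitely. Pad $t$ with blanks up to $q$, and put the entry $(\psi,|t|,e)$ at $q$. Here $e$ codes the bit $Z(n)$ and an arithmetical definition of $E_{n+1}$. The resulting stem $s_{n+1}$ honours all its entries on all tracks. Let $g=\bigcup_n s_n$.

**Verification of (i).** Fix a level $i$, and let $C_n$ be the union of the commitments of the entries of $s_n$ on $Q_i$. The pairs $(s_n,C_n)$ form a chain of conditions of level $i$. Every sentence written on $Q_i$ is forced by a member of this chain. For each sentence in $\Psi_i$, either it or its negation is written on $Q_i$.

By induction on size, a sentence in $\Psi_i^\pm$ is true of $g$ exactly when some member of the chain forces it. The atomic case holds because the stems have unbounded length. The cases $\lor$ and $\exists$ are immediate. For negation, the chain forces exactly one of $\psi$ and $\neg\psi$ for each $\psi\in\Psi_i$.

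Hence the sentences of $\Psi_i$ written on $Q_i$ are exactly the true ones, and $P_i\oplus g$ enumerates them. This proves (i).

**Verification of (ii).** Suppose that we know $s_n$ and a definition of $E_n$. With the oracle $\mathrm{Th}(g)$, find the shortest initial segment of $g$ that extends $s_n$ and lies in $E_n$. By minimality, it is the stem $t$ of stage $n$. The next entry of $g$ reveals $s_{n+1}$, the bit $Z(n)$, and a definition of $E_{n+1}$. Iterating computes $Z$. ∎

**Proof of Theorem 7.3.** Choose a $\Delta^1$-formula $\phi$ and a counter $c$ whose family $\mathcal F$ of sections lies in no class $\Sigma^0_d$. Apply Lemma A.1 with $Z=\mathrm{Val}(\Delta^1)$.

Let $\Delta^0$ be the dynamic theory of $(\mathbb N,0,1,+,\cdot,g)$, with equations as atoms and assignments as programs. It is fully expressive, by the assignment axiom and Gödel's sequence coding. Moreover, $\mathrm{Val}(\Delta^0)\le_T\mathrm{Th}(g)$.

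There are no heterogeneous atoms. Distributing quantifiers therefore turns each joint first-order formula, effectively, into a conjunction of formulas $\chi^0\lor\chi^1$ with $\chi^i$ from $\Delta^i$. Such a disjunction is valid exactly when one disjunct is valid. By (ii), all three oracles are thus computable from $\mathrm{Th}(g)$.

In the combination, the formula $\exists c\,(m\approx c\land\phi)$ says that $m$ belongs to the current section $P$. Quantifying the other free variables of $\phi$ amounts to quantifying over $P\in\mathcal F$. Hence one heterogeneous formula expresses the following property of a coded sentence $\psi$:

> There are $P\in\mathcal F$ and an index $e$ such that the $e$-th set recursively enumerable in $P\oplus g$ contains $\psi$ and satisfies Tarski's truth clauses for $g$ on all sentences of size at most that of $\psi$.

The truth clauses ensure that such a $\psi$ is true. By (i), every true $\psi$ has the property. So the combination defines the set $\mathrm{Th}(g)$.

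It follows that the first-order theory of $(\mathbb N,+,\cdot,\mathrm{Th}(g))$ reduces computably to combined validity. By Tarski's undefinability theorem, that theory is not arithmetical in $\mathrm{Th}(g)$. Hence combined validity is not arithmetical in the three oracles. ∎

## B Proof of Theorem 7.5

**Part (a).** Finite unions of rectangles are closed under Boolean operations and quantifiers. If all heterogeneous atoms have finite rank, then so do all joint first-order formulas. Equality of counters has infinite rank, so the theories do not communicate.

Conversely, let $a$ have infinite rank. Say that a column *separates* two rows if $a$ takes different values on them in that column. We choose rows $\sigma_j,\sigma'_j$ and columns $\tau_j$, for $j\ge1$, such that $\tau_j$ separates $\sigma_j,\sigma'_j$ and no earlier $\tau_l$ does. This is possible because there are infinitely many distinct rows but only finitely many patterns on the earlier columns.

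For counters $x$ and $y$ of the two sides, consider the following statement:

> There are a sequence of $x$ pairs of rows and a sequence of $y$ columns such that the relation "$l$ is the first index of a column that separates the $j$-th pair" is a bijection from $\{1,\dots,x\}$ to $\{1,\dots,y\}$.

Rows and columns are given by the values of the finitely many variables of $a$. Each sequence can therefore be coded on its own side, with $j$ a counter of side 0 and $l$ a counter of side 1. Bijectivity compares only counters of the same side. So the statement is a joint first-order formula. In it, we close the relation under $=$ in both arguments, so that it is a relation on numbers even for ill-formed codes.

The formula implies that $x$ and $y$ have the same number. When they do, the chosen rows and columns witness it. Thus the theories communicate.

**Part (b): component modalities.** Let $p$ be a component program with variables $\bar x$, let $\bar y$ be fresh twins, and let $\psi$ be a joint first-order formula. Put $\psi'\equiv\exists\bar x(\bar x\doteq\bar y\land\psi)$. The oracle gives $\psi\leftrightarrow\exists\bar y(\bar x\doteq\bar y\land\psi')$. By (1),
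$$\Gamma\vdash\langle p\rangle\psi\leftrightarrow\exists\bar y\,\bigl((\langle p\rangle\,\bar x\doteq\bar y)\land\psi'\bigr).\tag{7}$$
By FOL expressivity, the component proves the remaining modal formula equivalent to a first-order one. Hence $\Gamma$ derives every valid formula whose modalities all consist of single component programs.

**Part (b): infinite rank.** By (a), this is the case treated in [1]. We repeat the argument to confirm that syntactic side conditions suffice. We show by induction on $\alpha$ that, for first-order $\psi$, the formula $\langle\alpha\rangle\psi$ is derivably equivalent to a first-order formula.

Equation (7) and the unfolding axioms handle everything except loops. For $\beta^*$, a loop that also decrements a copy of $k$ expresses that $\psi$ is reachable in exactly $k$ rounds. By Fact 4.1(ii), this is equivalent to a first-order predicate $\Theta(k)$. The induction hypothesis and $\Gamma$ give
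$$\Theta(0)\leftrightarrow\psi,\qquad\Theta(k+1)\leftrightarrow\langle\beta\rangle\Theta(k).$$
Lemma 5.1(a) completes the induction. So every formula is derivably equivalent to a first-order formula, and $\Gamma$ proves the valid ones.

**Part (b): finite rank.** Now let all heterogeneous atoms have finite rank, and let the joint first-order theory be tame on side 1, say. For each heterogeneous atom $a(\bar u,\bar v)$, choose representatives $\sigma_j$ of its finitely many rows and $\tau_l$ of its finitely many columns. Add the atoms $a(\bar u,\tau_l)$ to $\Delta^0$ and the atoms $a(\sigma_j,\bar v)$ to $\Delta^1$.

A row is determined by its values on the columns $\tau_l$. Hence $a$ is a Boolean combination of the new atoms, and these equivalences form an interface. The enlarged theories are still FOL expressive and Gödel expressive with finite support. By Fact 4.1(i), they are iterative and all their formulas are equivalent to first-order ones. The sections of a first-order formula of the enlarged $\Delta^1$ are among those of a single joint first-order formula. So that theory is tame.

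For a valid $\phi$, Theorem 7.1 gives a derivation over the enlarged theories. Let $\lambda_1,\dots,\lambda_r$ be the component formulas and interface axioms that it uses. It remains to eliminate the new atoms.

Choose twins $\bar z$, not occurring in the derivation, to hold the values of the finitely many representatives used. Replace $a(\bar u,\tau_l)$ by $\exists\bar v(\bar v\doteq\bar z_l\land a)$, and do the same symmetrically on the other side. Denote this translation by $\dagger$. Let $\theta$ be the conjunction of the $\lambda_j^\dagger$, universally closed in all variables except $\bar z$.

By induction on the derivation, $\vdash\theta\to\psi^\dagger$ for each of its lines $\psi$. Logical and program axioms remain axioms, because the derivation neither quantifies nor writes $\bar z$. For the same reason, generalization preserves the claim, and so does (G) with the help of (V). The cases of the $\lambda_j$ and of modus ponens are immediate.

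Since $\phi^\dagger\equiv\phi$, we obtain $\vdash(\exists\bar z\,\theta)\to\phi$. The formula $\exists\bar z\,\theta$ is valid, as the representatives witness it. Its modalities consist of single component programs, so $\Gamma$ derives it by (7). Hence $\Gamma\vdash\phi$. ∎
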